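\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\def\ep{\varepsilon}
\def\coef#1{\left\langle#1\right\rangle}
\def\fl#1{\lfloor#1\rfloor}

\begin{document}

\title[Di Francesco's determinant via Catalan numbers]
{A short evaluation of Di Francesco's determinant for twenty-vertex
configurations via Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco [{\it Electron. J. Combin.} {\bf28}(4) (2021), Paper
No.~4.38] conjectured a product formula for a determinant that counts
twenty-vertex configurations. Koutschan, Krattenthaler and Schlosser
[{\it J. Symbolic Comput.} {\bf127} (2025), 102352] proved this
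formula, a one-parameter extension, and a companion identity, by
arguments that rest on computer algebra. We give a short elementary
proof of all three. A rational substitution turns the matrix entries
into coefficients of powers of the Catalan generating function, and
the resulting determinant is a Vandermonde determinant in disguise.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DiFran21}, continuing joint work with Guitter
\cite{DiFranGui}, Di Francesco showed that the configurations of the
twenty-vertex model on a certain quadrangular domain are as numerous
as the domino tilings of an ``Aztec triangle''. Both are counted by
one half of the determinant below.\footnote{We use
$\binom\alpha p=\alpha(\alpha-1)\cdots(\alpha-p+1)/p!$ for arbitrary
$\alpha$ and all integers $p\ge0$, as in \cite{KKS}. Under the
convention of \cite{DiFran21}, row~$0$ of the matrix is divided by~2.}
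He conjectured its value, and the first proof was given by Koutschan.

\begin{theorem}[{\sc \cite[Conj.~8.1 + Th.~8.2]{DiFran21},
\cite[Th.~4]{KKS}}] \label{thm:DF}
If $n$ is a positive integer, then
\begin{equation} \label{eq:DF}
\det_{0\le i,j\le n-1}
\left(2^i\binom{i+2j+1}{2j+1}-\binom{i-1}{2j+1}\right)
=2\prod_{i=1}^n\frac{2^{i-1}\,(4i-2)!}{(n+2i-1)!}.
\end{equation}
\end{theorem}

Koutschan, Krattenthaler and Schlosser embedded this identity in a
one-parameter family, and they found a second family in which the
lower binomial indices are even. We write
$(\alpha)_p=\alpha(\alpha+1)\cdots(\alpha+p-1)$, and empty products
equal~1.

\begin{theorem}[{\sc \cite[Conj.~2, Ths.~6 and~8]{KKS}}] \label{thm:main}
If $n$ is a positive integer and $x$ is an indeterminate, then
\begin{multline} \label{eq:odd}
\det_{0\le i,j\le n-1}
\left(2^i\binom{x+i+2j+1}{2j+1}+\binom{x-i+2j+1}{2j+1}\right)\\
=2^{\binom n2+1}\prod_{i=0}^{n-1}\frac{i!}{(2i+1)!}
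\prod_{i=0}^{\fl{n/2}}(x+4i+1)_{n-2i}
\prod_{i=0}^{\fl{(n-1)/2}}(x-2i+3n)_{n-2i-1}
\end{multline}
and
\begin{multline} \label{eq:even}
\det_{0\le i,j\le n-1}
\left(2^i\binom{x+i+2j}{2j}+\binom{x-i+2j}{2j}\right)\\
=2^{\binom n2+1}\prod_{i=0}^{n-1}\frac{i!}{(2i)!}
\prod_{i=0}^{\fl{(n-1)/2}}(x+4i+3)_{n-2i-1}
\prod_{i=0}^{\fl{(n-2)/2}}(x-2i+3n-1)_{n-2i-2}.
\end{multline}
\end{theorem}

In \cite{KKS}, Theorem~\ref{thm:DF} is proved by Zeilberger's holonomic
Ansatz, with recurrences that are too large to be printed.
Theorem~\ref{thm:main} is reduced there to a determinant of Delannoy
numbers. That determinant had been evaluated by Corteel, Huang and
Krattenthaler \cite{CoHuKr} by identification of factors, and one of
their families of factors again requires substantial computer
calculations. Fischer and Schreier-Aigner \cite{FiSA} met the product
in \eqref{eq:odd} in the enumeration of arrowed Gelfand--Tsetlin
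patterns. They obtained it from another determinant, by an
LU-decomposition that is verified with summation algorithms.

A computer-free proof of Theorem~\ref{thm:DF}, in its tiling form, was
later found by Byun and Ciucu \cite{ByCi}. It combines Ciucu's
factorization and complementation theorems for perfect matchings with
product formulas for cruciform and nearly-cruciform graphs. It does
not cover the parameter~$x$.

\medskip
Our aim is to prove both theorems directly, using only row and column
operations, the ballot numbers, and the Vandermonde determinant. The
proof rests on one observation. Let $C(z)$ be the generating function
of the Catalan numbers. Then
\begin{equation} \label{eq:key}
C\!\left(\frac{t(1-t^2)}{(1+t^2)^2}\right)=\frac{1+t^2}{1-t},
\end{equation}
and the argument of $C$ is an \emph{odd} function of~$t$. Row
operations bring the powers of the right-hand side into our matrices.
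The columns extract only odd, or only even, powers of~$t$, so an odd
change of variable amounts to column operations. What remains is a
determinant of coefficients of powers of~$C(z)$.

The tools themselves are not new. Transforming a determinant through
the generating function of its entries is the method of Gessel and Xin
\cite{GeXi}, and it is applied to the present determinants in
\cite{DiFran21} and \cite[Sec.~5]{KKS}. Our row operations are those
behind \cite[Eq.~(2.5)]{KratADC}, a formula that enters the second
proof of \cite[Th.~3]{KKS}. Lemma~\ref{lem:ballot} below belongs to a
well-known class of evaluations (see \cite{KratADC,KratCat}), and we
claim no novelty for it. We also mention that Barry \cite{Barry} has
used $C(z)$ to factor Riordan arrays connected with the twenty-vertex
model with domain wall boundaries. To the best of our knowledge, the
reduction by means of~\eqref{eq:key} is new.

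In the next section we evaluate the determinant of ballot numbers.
Section~\ref{sec:proof} contains the reduction and completes the proofs
of Theorems~\ref{thm:DF} and~\ref{thm:main}. The remaining sections are
not needed for these proofs. In Section~\ref{sec:var} we recover the
Delannoy determinant of \cite{CoHuKr} and treat a variation in which
$4^i$ takes the place of~$2^i$, and Section~\ref{sec:open} records two
questions.

\section{A determinant of ballot numbers}
\label{sec:ballot}

We write $\coef{z^k}f(z)$ for the coefficient of $z^k$ in the formal
power series~$f(z)$. The Catalan generating function is the unique
power series with $C(z)=1+zC(z)^2$. The coefficients of its powers are
the \emph{ballot numbers}: for integers $b\ge1$ and $k\ge0$,
\begin{equation} \label{eq:ballot}
\coef{z^k}C(z)^b=\frac{b\,(b+2k-1)!}{k!\,(b+k)!}.
\end{equation}
This classical formula (see \cite[Sec.~5.4]{GKP}) is Lagrange inversion
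for the equation $u=z(1+u)^2$, where $u=C(z)-1$.

\begin{lemma} \label{lem:ballot}
Let $n\ge1$ and $x\ge0$ be integers, and put
$$
h(k):=\frac{(x+2k)!}{(x+n+k)!}.
$$
Then, for any non-negative integers $k_0,k_1,\dots,k_{n-1}$,
\begin{equation} \label{eq:minor}
\det_{0\le i,j\le n-1}\left(\coef{z^{k_j}}C(z)^{x+i+1}\right)
=\prod_{0\le i<j\le n-1}(k_j-k_i)
\prod_{j=0}^{n-1}\frac{h(k_j)}{k_j!\,h(j)}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i\le n-1$, formula \eqref{eq:ballot} reads
$$
\coef{z^k}C(z)^{x+i+1}=\frac{h(k)}{k!}\,p_i(k),
$$
where
$$
p_i(k):=(x+i+1)\,(x+2k+1)_i\,(x+k+i+2)_{n-1-i}
$$
is a polynomial in $k$ of degree $n-1$. The matrix $(p_i(k_j))$ is the
product of the coefficient matrix of $p_0,\dots,p_{n-1}$ and the
Vandermonde matrix $(k_j^i)$. Hence our determinant equals
$$
K\prod_{0\le i<j\le n-1}(k_j-k_i)\prod_{j=0}^{n-1}\frac{h(k_j)}{k_j!},
$$
with $K$ independent of the $k_j$.

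To find $K$, take $k_j=j$. The last expression becomes
$K\prod_{j=0}^{n-1}h(j)$. On the other hand, row operations replace
$C(z)^{x+i+1}$ by $C(z)^{x+1}(C(z)-1)^i=z^i+O(z^{i+1})$, which makes
the matrix triangular with $1$'s on the diagonal. Thus
$K\prod_{j=0}^{n-1}h(j)=1$.
\end{proof}

\section{Proof of Theorems \ref{thm:DF} and \ref{thm:main}}
\label{sec:proof}

We treat \eqref{eq:odd} and \eqref{eq:even} together. For
$\ep\in\{0,1\}$, let
$$
\Delta_\ep(n;x):=\det_{0\le i,j\le n-1}
\left(2^i\binom{x+i+2j+\ep}{2j+\ep}+\binom{x-i+2j+\ep}{2j+\ep}\right).
$$
The following lemma links this determinant to the previous section.

\begin{lemma} \label{lem:reduce}
For integers $n\ge1$ and $x\ge0$, we have
\begin{equation} \label{eq:reduce}
\Delta_\ep(n;x)
=2\det_{0\le i,j\le n-1}\left(\coef{z^{2j+\ep}}C(z)^{x+i+1}\right).
\end{equation}
\end{lemma}

\begin{proof}
Put
$$
Y:=\frac{1+t^2}{1-t}\qquad\text{and}\qquad
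Z:=\frac{t(1-t^2)}{(1+t^2)^2}.
$$

\medskip
{\sc Step 1.} {\it Row operations.}
Since $\binom{\alpha+k}k=\coef{t^k}(1-t)^{-\alpha-1}$, the
$(i,j)$-entry of our matrix is
$$
\coef{t^{2j+\ep}}(1-t)^{-x-1}s_i,\qquad\text{where }
s_i:=\left(\frac2{1-t}\right)^i+(1-t)^i.
$$
The quantities $2/(1-t)$ and $1-t$ have sum $Y+2$ and product~$2$.
Therefore $s_0=2$, $s_1=Y+2$, and $s_{i+1}=(Y+2)s_i-2s_{i-1}$, so that
$s_i$ is a monic polynomial in $Y$ of degree~$i$ for $i\ge1$. We take
the factor~$2$ out of row~$0$ and remove the lower powers of $Y$ by row
operations. This gives
\begin{equation} \label{eq:rows}
\Delta_\ep(n;x)
=2\det_{0\le i,j\le n-1}\left(\coef{t^{2j+\ep}}(1-t)^{-x-1}Y^i\right).
\end{equation}

\medskip
{\sc Step 2.} {\it Column operations.}
We have
$$
ZY^2=\frac{t(1+t)}{1-t}=Y-1.
$$
As $Z$ has no constant term, the equation $Y=1+ZY^2$ has only one power
series solution. Hence $Y=C(Z)$, which is~\eqref{eq:key}. Using
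$(1-t)^{-1}=Y/(1+t^2)$, we obtain
$$
(1-t)^{-x-1}Y^i=\frac{C(Z)^{x+i+1}}{(1+t^2)^{x+1}}
=\sum_{k\ge0}\left(\coef{z^k}C(z)^{x+i+1}\right)
\frac{Z^k}{(1+t^2)^{x+1}}.
$$
The series $Z^k/(1+t^2)^{x+1}$ does not depend on~$i$, and it is $t^k$
times a power series in $t^2$ with constant term~$1$. Consequently,
when we extract the coefficient of $t^{2j+\ep}$, only the terms with
$k=2l+\ep$ and $0\le l\le j$ contribute, and the one with $l=j$ does so
with factor~$1$. In other words, column~$j$ in \eqref{eq:rows} equals
column~$j$ in \eqref{eq:reduce} plus a linear combination of the
preceding columns in \eqref{eq:reduce}. The two determinants are
therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both sides of \eqref{eq:odd} and \eqref{eq:even} are polynomials
in~$x$, so we may assume that $x$ is a non-negative integer.
Lemma~\ref{lem:reduce} and Lemma~\ref{lem:ballot} with $k_j=2j+\ep$
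yield
\begin{equation} \label{eq:closed}
\Delta_\ep(n;x)=2^{\binom n2+1}\prod_{j=0}^{n-1}\frac{j!}{(2j+\ep)!}
\prod_{j=0}^{n-1}\frac{h(2j+\ep)}{h(j)}.
\end{equation}
In the last product, the factors $h(k)$ with $k<n$ and
$k\equiv\ep\pmod2$ cancel. Moreover, $1/h(k)=(x+2k+1)_{n-k}$ for
$k\le n$, and $h(k)=(x+n+k+1)_{k-n}$ for $k\ge n$. Since $h(n)=1$, this
product equals
$$
\prod_{\substack{0\le k\le n\\ k\not\equiv\ep\ (\mathrm{mod}\ 2)}}
(x+2k+1)_{n-k}
\prod_{\substack{n\le k<2n\\ k\equiv\ep\ (\mathrm{mod}\ 2)}}
(x+n+k+1)_{k-n}.
$$
Put $k=2i+1-\ep$ in the first product and $k=2n-2-2i+\ep$ in the
second. The result is \eqref{eq:odd} for $\ep=1$, and \eqref{eq:even}
for $\ep=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DF}]
Because $\binom{-i+2j+1}{2j+1}=-\binom{i-1}{2j+1}$, the determinant in
\eqref{eq:DF} is $\Delta_1(n;0)$. By \eqref{eq:closed}, it equals
$$
2^{\binom n2+1}\prod_{j=0}^{n-1}\frac{j!\,(n+j)!}{(2j)!\,(2j+1)!}
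\prod_{j=0}^{n-1}\frac{(4j+2)!}{(n+2j+1)!}.
$$
The first product is~$1$, as its numerator and denominator are both
$0!\,1!\cdots(2n-1)!$. What is left is the right-hand side
of~\eqref{eq:DF}.
\end{proof}

\begin{remarks}
(1) For $n=3$ and $x=0$, Lemma~\ref{lem:reduce} gives the number of
domino tilings of the Aztec triangle of order~$3$ as
$$
\tfrac12\Delta_1(3;0)=
\det\begin{pmatrix}1&5&42\\2&14&132\\3&28&297\end{pmatrix}=60.
$$

\medskip
(2) The right-hand sides of \eqref{eq:odd} and \eqref{eq:even} are also
written in \cite[Ths.~6 and~8]{KKS} as products of gamma functions.
These forms follow from \eqref{eq:closed} as well. Set
$\Delta_\ep(0;x):=2$. Taking the quotient of \eqref{eq:closed} for
$n$ and $n-1$, and using
$$
\prod_{j=0}^{n-2}\frac{x+n+j}{x+n+2j+\ep}
=2^{n-1}\left(\tfrac{x+n+1-\ep}2\right)_{n-1}
\frac{(x+2n-2)!}{(x+3n-3)!},
$$
we find
$$
\frac{\Delta_\ep(n;x)}{\Delta_\ep(n-1;x)}
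=\frac{2^{2n-2}\,\Gamma(n)\,\Gamma(2n+x)\,\Gamma(4n+x-3+2\ep)\,
\Gamma\bigl(\frac{3n+x-1-\ep}2\bigr)}
{\Gamma(2n-1+\ep)\,\Gamma(3n+x-1+\ep)\,\Gamma(3n+x-2)\,
\Gamma\bigl(\frac{n+x+1-\ep}2\bigr)}.
$$
This is the $n$-th factor of the products given there.

\medskip
(3) The series $Z$ comes from two symmetries. The rows respect the
involution $t\mapsto(t+1)/(t-1)$, which interchanges $1-t$ and
$2/(1-t)$, while the columns respect $t\mapsto-t$. These involutions
generate a dihedral group of order~$8$, and $Z$ is fixed by the first
and negated by the second. For $t=\tan\theta$, one has
$Z=\frac14\sin4\theta$.
\end{remarks}

\section{Two variations}
\label{sec:var}

We begin with the determinant from which Theorem~\ref{thm:main} is
deduced in \cite{KKS}. The \emph{Delannoy numbers} $D(p,q)$, $q\ge0$,
are given by $D(p,q)=\coef{t^p}(1+t)^q(1-t)^{-q-1}$. The relation below
is \cite[Lemma~7]{KKS}. Read in the opposite direction, it now
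evaluates the determinant of \cite[Th.~5.1]{CoHuKr} without a computer.

\begin{corollary}
For integers $n\ge1$ and $N\ge0$, we have
$$
\det_{0\le i,j\le n-1}\bigl(D(2j-i+1,N+i)\bigr)=\tfrac12\Delta_1(n;2N).
$$
Hence this determinant is one half of the product in \eqref{eq:odd}
with $x=2N$.
\end{corollary}

\begin{proof}
As $Y-1=t(1+t)/(1-t)$, the $(i,j)$-entry equals
$$
\coef{t^{2j+1}}(1-t^2)^N(1-t)^{-2N-1}(Y-1)^i.
$$
Column operations remove the even factor $(1-t^2)^N$, and row
operations replace $(Y-1)^i$ by~$Y^i$. Now compare
with~\eqref{eq:rows}.
\end{proof}

Our second variation is proved in \cite{KKS} by the holonomic Ansatz.
It is remarked at the end of \cite[Sec.~9]{KKS} that identification of
factors would also work. After the row operations of Step~1, that
method takes only a few lines.

\begin{theorem}[{\sc \cite[Th.~15]{KKS}}] \label{thm:four}
If $n$ is a positive integer and $x$ is an indeterminate, then
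\begin{multline} \label{eq:four}
\det_{0\le i,j\le n-1}
\left(4^i\binom{x+i+2j+1}{2j+1}+\binom{x-i+2j+1}{2j+1}\right)\\
=2\cdot6^{\binom n2}\prod_{j=0}^{n-1}\frac{j!}{(2j+1)!}
\prod_{k=0}^{n-1}(x+3k+1)_{n-k}.
\end{multline}
\end{theorem}

\begin{proof}
Let $W:=(3+t^2)/(1-t)$, so that $4/(1-t)+(1-t)=W+2$. By the argument
of Step~1, our determinant equals $2\det M$, where
$$
M_{i,j}:=\coef{t^{2j+1}}(1-t)^{-x-1}(W-3)^i,\qquad 0\le i,j\le n-1.
$$
Since $W-3=t(3+t)/(1-t)$, the entry $M_{i,j}$ vanishes for $i>2j+1$.
Otherwise it is a polynomial in $x$ of degree $2j+1-i$ with leading
coefficient $3^i/(2j+1-i)!$. Thus $\det M$ has degree at most
$\binom{n+1}2$, and its coefficient of $x^{\binom{n+1}2}$ is
$$
\det_{0\le i,j\le n-1}\left(\frac{3^i\,(2j+2-i)_i}{(2j+1)!}\right)
=6^{\binom n2}\prod_{j=0}^{n-1}\frac{j!}{(2j+1)!},
$$
by the Vandermonde determinant in the variables $2j+1$.

Now let $k,l\ge0$ be integers with $k+l\le n-1$. Since
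$W-2=(1+t)^2/(1-t)$, the polynomial
$$
(1-t)^{3k+l}(W-2)^kW^l=(1-t^2)^{2k}(3+t^2)^l
$$
is even. Expanding $(W-2)^kW^l$ in powers of $W-3$, we therefore get a
vanishing linear combination of the rows of $M$ at $x=-3k-l-1$. For a
fixed value of $3k+l$, these combinations are linearly independent,
because their degrees $k+l$ are distinct. If $E$ independent
combinations of rows vanish at $x=x_0$, then $(x-x_0)^E$ divides the
determinant, as one sees by making them the first $E$ rows (cf.\
\cite[Sec.~2.4]{KratADC}). Hence $\det M$ is divisible by
$$
\prod_{k+l\le n-1}(x+3k+l+1)=\prod_{k=0}^{n-1}(x+3k+1)_{n-k}.
$$
This polynomial is monic of degree $\binom{n+1}2$, and \eqref{eq:four}
follows.
\end{proof}

\section{Open questions}
\label{sec:open}

Sections~7 and~10 of \cite{KKS} contain evaluations, some of them
conjectural, in which the binomial coefficients involve $3j$ or $4j$
instead of~$2j$. Two of the conjectures have since been proved by Chen,
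Chern and Yoshida \cite{ChChYo}, again with the holonomic Ansatz. Our
row operations do not depend on which coefficients the columns extract.
The column operations, however, would need a change of variable that
commutes with multiplication by a third or fourth root of unity. We do
not know one that leads to a Vandermonde determinant.

\medskip
The ballot numbers in \eqref{eq:reduce} count lattice paths. Is there
a bijective explanation of Lemma~\ref{lem:reduce}, relating such paths
to the domino tilings of generalized Aztec triangles, or, for $x=0$ and
$\ep=1$, to twenty-vertex configurations?

\end{document}
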